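\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb Z}
\def\Y{\mathcal Y}
\def\O{\mathcal O}
\def\one{\mathbf 1}
\def\bk{\boldsymbol\kappa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$K$-theoretic cell transfer]{Products of stable Grothendieck polynomials \\ and $K$-theoretic cell transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for any two skew shapes $\sigma$ and $\tau$ the difference
$$G_{\sigma\vee\tau}\,G_{\sigma\wedge\tau}-G_\sigma\,G_\tau$$
is a non-negative combination of stable Grothendieck polynomials. For straight shapes this is a conjecture of Thomas and Yong on the $K$-theory of Grassmannians. We obtain it from a larger family of inequalities, which lifts to $K$-theory the conjecture of Lam, Postnikov and Pylyavskyy recently proved by Speyer. The proof rests on a new $K$-theoretic Littlewood--Richardson rule in which the two factors play identical roles. We also extend the $L$-positivity theorem of Lam and Pylyavskyy to set-valued $P$-partitions, and we disprove their conjecture on maximal products of fundamental quasi-symmetric functions.
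\end{abstract}

\maketitle

\section{Introduction}
Cell transfer replaces two diagrams by their join and their meet, and it tends to increase the product of their generating functions. Lam and Pylyavskyy proved this in the basis of monomials~\cite{LP1} and in the basis of fundamental quasi-symmetric functions $L_\alpha$~\cite{LP2}. With Postnikov they proved it in the Schur basis~\cite{LPP}, where it becomes a statement about the cohomology of Grassmannians. Here we prove it in $K$-theory.

\medskip
The $K$-theoretic counterparts of Schur functions are the stable Grothendieck polynomials $G_\lambda$, which we write without signs. A symmetric function is {\it $G$-positive} if it is a non-negative combination of the $G_\lambda$. The three positivity properties of Schur functions on which~\cite{LP2} is modeled have the following analogues.
\begin{itemize}
\item[(A)] A product $G_\lambda\,G_\nu=\sum_\gamma c^\gamma_{\lambda\nu}G_\gamma$ is $G$-positive.
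\item[(B)] A skew function $G_{\lambda/\mu}$ is $G$-positive.
\item[(C)] The difference $G_{(\lambda\vee\nu)/(\mu\vee\rho)}\,G_{(\lambda\wedge\nu)/(\mu\wedge\rho)}-G_{\lambda/\mu}\,G_{\nu/\rho}$ is $G$-positive, where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.
\end{itemize}
Buch~\cite{Buc} proved (A) and (B). He also showed that the structure sheaves of Schubert varieties in a Grassmannian multiply by the rule
$$[\O_\lambda]\,[\O_\nu]=\sum_\gamma(-1)^{|\gamma|-|\lambda|-|\nu|}\,c^\gamma_{\lambda\nu}\,[\O_\gamma].$$
Thomas and Yong~\cite{TY} conjectured (C) for straight shapes, that is, $c^\gamma_{\lambda\nu}\le c^\gamma_{\lambda\vee\nu,\lambda\wedge\nu}$. Chan, Chen, Pak and Soskin~\cite{CCPS} showed that this difference of products is Schur positive, and Guo, Kang and Liu~\cite{GKL} refined their result. Schur positivity is the weaker property: each $G_\gamma$ is Schur positive~\cite{Len}, whereas $s_1=G_1-G_{11}+\cdots$.

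\medskip
Our main result (Theorem~\ref{thm:main}) contains (C). Regard a skew shape $\lambda/\mu$ as the vector which lists the parts of $\mu$ and of $\lambda$. We show that
\begin{equation}\label{eq:dif}
G_{\hat\sigma}\,G_{\hat\tau}-G_\sigma\,G_\tau
\end{equation}
is $G$-positive whenever $\hat\sigma+\hat\tau=\sigma+\tau$ and each $\hat\sigma_i-\hat\sigma_j$ lies weakly between $\sigma_i-\sigma_j$ and $\tau_i-\tau_j$. For Schur functions of straight shape this was a conjecture of Lam, Postnikov and Pylyavskyy (see~\cite{DP}), proved by Speyer~\cite{Spe}. For skew Schur functions see Le and Nguyen~\cite{LN}. We also prove a four functions theorem for $G$-positivity, and a $K$-theoretic version of the main theorem of~\cite{LP2}. The table compares these results with their counterparts in lowest degree.
\begin{center}
\begin{tabular}{|l||c|c|}
\hline Inequality & Lowest degree & $K$-theory\\
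\hline Cell transfer for labeled posets & \cite{LP2} & Theorem~\ref{thm:poset}\\
\hline Cell transfer for skew shapes & \cite{LPP} & Corollary~\ref{cor:TY}\\
\hline The differences (\ref{eq:dif}) & \cite{Spe,LN} & Theorem~\ref{thm:main}\\
\hline Four functions theorem & \cite{CCPS} & Theorem~\ref{thm:four}\\
\hline
\end{tabular}
\end{center}

\medskip
The main work is a new rule for the coefficients of $G_\sigma G_\tau$ (Theorem~\ref{thm:rule}). Buch's rule reads one set-valued tableau after the other. We read their columns alternately, and encode each pair of columns by two walks on $\Z$. The two walks obey the same inequalities and interact only through their sum. This symmetry proves the rule. Together with the Ahlswede--Daykin theorem it also proves the inequalities.

For Schur functions, interleaved rules appear in the shuffle tableaux of Nguyen and Pylyavskyy~\cite{NP}, the peelable tableaux of Nguyen, Nguyen and Woodruff~\cite{NNW}, and the skeps of Speyer~\cite{Spe}. The idea of cutting a coefficient into pieces which are both symmetric and log-concave is Speyer's. What is new here is a way to do this for set-valued tableaux, where the extra letters must be moved between the two factors.

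\medskip
Section~\ref{sec:poset} treats labeled posets. There we also give a counterexample to the conjecture in~\cite{LP2} describing the maximal products $L_\alpha L_\beta$. Two counting lemmas are postponed to Section~\ref{sec:count}.

\section{Stable Grothendieck polynomials}

\subsection{Set-valued tableaux}
Our reference for this subsection is~\cite{Buc}. A skew shape $\sigma=\lambda/\mu$ is a pair of partitions $\mu\subset\lambda$, drawn in English notation, and $\sigma'=\lambda'/\mu'$ is its conjugate. A {\it set-valued tableau} $T$ of shape $\sigma$ places a non-empty finite set of positive integers in each box. We require $\max X\le\min Y$ if $X$ is left of $Y$ in a row, and $\max X<\min Y$ if $X$ is above $Y$ in a column. Put
$$G_\sigma=\sum_T x^T,$$
where the exponent of $x_r$ in $x^T$ is the number of boxes containing $r$. The signed functions of~\cite{Buc} are $(-1)^{|\sigma|}G_\sigma(-x)$.

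The {\it reading word} $w(T)$ lists the columns from right to left, each column from top to bottom, and each box in decreasing order. A word is a {\it lattice word} if the content of each prefix is a partition.

\begin{theorem}[\cite{Buc}]\label{thm:buch}
We have $G_\sigma=\sum_\gamma a_{\sigma\gamma}G_\gamma$, where $a_{\sigma\gamma}$ is the number of set-valued tableaux of shape $\sigma$ whose reading word is a lattice word of content $\gamma$. Moreover $a_{\sigma'\gamma'}=a_{\sigma\gamma}$.
\end{theorem}

Write $G_\sigma G_\tau=\sum_\gamma c^\gamma_{\sigma\tau}G_\gamma$. This product is the function of the skew shape obtained by placing $\tau$ to the northeast of $\sigma$. Hence $c^\gamma_{\sigma\tau}$ counts the pairs $(S,T)$ of set-valued tableaux of shapes $\sigma,\tau$ such that $w(T)\,w(S)$ is a lattice word of content $\gamma$. Also
\begin{equation}\label{eq:conj}
c^{\gamma'}_{\sigma'\tau'}=c^\gamma_{\sigma\tau}.
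\end{equation}

\subsection{Columns}
Fix $N\ge1$. Until the end of Section~\ref{sec:rule}, letters lie in $[N]=\{1,\ldots,N\}$ and contents are vectors in $\Z^N$.

A {\it column} $C$ consists of two integers $t\le b$, its {\it top} and {\it bottom}, and non-empty sets $C_{t+1},\ldots,C_b\subset[N]$ with $\max C_k<\min C_{k+1}$. A {\it bond} of $C$ is a pair of successive letters of $C$ which lie in the same box. A column is determined by its top, its letters and its bonds. For $0\le r\le N$ put
$$C^+(r)=t+\#\{k\mid\min C_k\le r\},\qquad C^-(r)=t+\#\{k\mid\max C_k\le r\}.$$
Both functions rise from $t$ to $b$ by steps of $0$ or $1$.

\begin{lemma}\label{lem:row}
Let $C$ and $D$ fill adjacent columns of a skew shape, with $C$ on the left. The row condition holds between them if and only if $D^+(r)\le C^-(r)$ for all $r$.
\end{lemma}
\begin{proof}
Assume the row condition and let $k=D^+(r)$. If $k$ is at most the top of $C$, then $k\le C^-(r)$. Otherwise both columns have a box in row $k$. Then $\max C_k\le\min D_k\le r$, so again $k\le C^-(r)$. Conversely, if both columns have a box in row $k$, the inequality at $r=\min D_k$ gives $C^-(r)\ge k$, that is, $\max C_k\le r$.
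\end{proof}

A {\it break} of a partition $\kappa$ is an index $r$ with $r\in\{0,N\}$ or $\kappa_r>\kappa_{r+1}$. If $u<v$ are successive breaks, the set of letters $(u,v]$ is a {\it level} of $\kappa$. We write $\kappa\xrightarrow{C}\pi$ if adding the letters of $C$ to the content $\kappa$, in reading order, gives a partition at every stage and ends with $\pi$.

\begin{lemma}\label{lem:lattice}
Let $\kappa$ and $\pi$ be partitions such that $\pi-\kappa$ is the indicator vector of the letters of $C$. These letters form an initial segment of each level of $\kappa$ and a final segment of each level of $\pi$. The following are equivalent:
\begin{enumerate}
\item $\kappa\xrightarrow{C}\pi$;
\item no bond of $C$ lies within a level of $\kappa$;
\item no bond of $C$ lies within a level of $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because $\pi$ and $\kappa$ are weakly decreasing. So a bond within a level has the form $(r,r+1)$. For such a bond $\kappa_r-\kappa_{r+1}=\pi_r-\pi_{r+1}$, which shows that (2) and (3) are equivalent. Since $C$ has no repeated letter, (1) fails exactly when, for some $r$ with $\kappa_r=\kappa_{r+1}$, the letter $r+1$ is read while $r$ is still unread. In that case $r$ is also a letter of $C$, and it is read after $r+1$ exactly when the two share a box.
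\end{proof}

The next lemma lets us test the row condition at the breaks alone.

\begin{lemma}\label{lem:breaks}
Let $C,D$ be columns and $\kappa$ a partition. Suppose that $\kappa\xrightarrow{C}\pi$ or $\pi\xrightarrow{D}\kappa$ for some $\pi$. If $D^+(r)\le C^-(r)$ for every break $r$ of $\kappa$, then the same holds for all $r$.
\end{lemma}
\begin{proof}
Let $r$ lie in the level $(u,v]$. In the first case, the letters of $C$ in this level form an initial segment and lie in different boxes. All but possibly the last are maxima of their boxes, so the maxima also form an initial segment. Thus
$$C^-(r)=\min\{C^-(u)+r-u,\ C^-(v)\}\ge\min\{D^+(u)+r-u,\ D^+(v)\}\ge D^+(r).$$
In the second case, the minima of the boxes of $D$ which lie in this level form a final segment, for the same reason. Thus
\[
D^+(r)=\max\{D^+(u),\ D^+(v)-v+r\}\le\max\{C^-(u),\ C^-(v)-v+r\}\le C^-(r).\qedhere
\]
\end{proof}

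\section{Pairs of columns}\label{sec:pairs}
Fix partitions $\kappa$ and $\pi$ with $\delta=\pi-\kappa\in\{0,1,2\}^N$. Two columns form a {\it $(\kappa,\pi)$-pair} $(A,B)$ if $\kappa\xrightarrow{A}\rho\xrightarrow{B}\pi$ for some $\rho$. This condition treats $A$ and $B$ differently. We shall find coordinates in which it does not.

\subsection{Blocks and clusters}
Cut $[N]$ at all breaks of $\kappa$ and of $\pi$. The vector $\delta$ is constant on each piece. The pieces with $\delta=1$ are {\it single blocks}, those with $\delta=2$ are {\it double blocks}, and the others are discarded.

Suppose that one block ends at $r$ and another begins at $r+1$. We call $r$ a {\it link} if it is a break of only one of $\kappa$ and $\pi$. If it is a break of $\kappa$ only, then $\delta_r<\delta_{r+1}$, so a single block is followed by a double block. If it is a break of $\pi$ only, then a double block is followed by a single block. A single block is {\it isolated}, {\it terminal} or {\it internal} according as it has $0$, $1$ or $2$ links.

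A {\it cluster} is a maximal sequence of linked blocks. If a cluster occupies $(u,v]$, then $u$ is a break of $\kappa$. Indeed, either $u$ is a break of both partitions, or $\delta_u=0<\delta_{u+1}$. Likewise $v$ is a break of $\pi$.

\begin{lemma}\label{lem:choices}
The $(\kappa,\pi)$-pairs $(A,B)$ with given tops are obtained, once each, from the following choices.
\begin{enumerate}
\item In each single block, give an initial segment of the letters to $A$ and the rest to $B$. Both columns receive all letters of the double blocks.
\item For each single block linked to a double block on its right, decide whether $A$ has a bond from an earlier letter of the cluster to the first letter of that double block. If the single block is terminal, this bond is allowed only when $A$ has a letter in it.
\item For each single block linked to a double block on its left, decide whether $B$ has a bond from the last letter of that double block to a later letter of the cluster. If the single block is terminal, this bond is allowed only when $B$ has a letter in it.
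\item For each cluster and each column, decide whether a bond of the column enters the cluster from an earlier one. This is allowed only when the column has a letter in this cluster and a letter in an earlier one.
\end{enumerate}
\end{lemma}
\begin{proof}
On a level of $\kappa$ the vector $\delta$ is weakly decreasing. Hence (1) describes exactly the ways to distribute the letters so that $\rho$ is a partition. By Lemma~\ref{lem:lattice}, it remains to require that each bond of $A$ straddle a break of $\kappa$, and each bond of $B$ a break of $\pi$. A bond between different clusters does both, which gives (4).

The breaks of $\kappa$ inside a cluster are the links from a single block to a double block. The first letter of that double block belongs to $A$, so a bond of $A$ across the link ends there. Such a bond within the cluster needs an earlier letter of $A$ in the cluster. If the single block is internal, the preceding double block supplies one. This gives (2), and (3) is its mirror image.
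\end{proof}

We say that the bonds in (2) and (3) {\it belong} to the single block concerned. Those in (4) are {\it entry bonds}.

\subsection{Walks}
We make a list of {\it steps}, going through the clusters from left to right. A cluster contributes an {\it entry step}, followed by one {\it block step} for each of its blocks, in order. The step of an internal single block is immediately followed by an extra {\it bond step}. Let $h$ be the total number of steps. The list depends only on $\kappa$ and $\pi$.

Let $C$ be either column of a $(\kappa,\pi)$-pair. Its {\it walk} $y^C=(y_0,\ldots,y_h)$ starts at the top of $C$ and has the following increments.
\begin{itemize}
\item At an entry step: $-1$ if $C$ has an entry bond into the cluster, and $0$ otherwise.
\item At a block step: the number of letters of $C$ in the block. We subtract $1$ if the block is a terminal single block and a bond of $C$ belongs to it.
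\item At a bond step: $-1$ if a bond of $C$ belongs to the block, and $0$ otherwise.
\end{itemize}
Each letter contributes $1$ and each bond contributes $-1$, so $y_h$ is the bottom of $C$. Consider these conditions on a vector $y=(y_0,\ldots,y_h)\in\Z^{h+1}$.
\begin{itemize}
\item[(Y1)] The increment at an entry step or a bond step is $-1$ or $0$.
\item[(Y2)] The increment at a double block is its size. The increment at a single block is non-negative.
\item[(Y3)] The value after an entry step is at least $y_0$.
\item[(Y4)] The increments at an isolated block and at the entry step before it have non-negative sum.
\end{itemize}
Consider also this condition on a vector $s\in\Z^{h+1}$.
\begin{itemize}
\item[(S)] The increment at a single block of size $\ell$ is $\ell$ if the block is isolated or internal, and is $\ell$ or $\ell-1$ if the block is terminal.
\end{itemize}

\begin{proposition}\label{prop:walk}
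The map $(A,B)\mapsto(y^A,y^B)$ is a bijection from $(\kappa,\pi)$-pairs to pairs $(y,z)$ such that both $y$ and $z$ satisfy {\rm (Y1)--(Y4)} and $y+z$ satisfies {\rm (S)}.
\end{proposition}
\begin{proof}
We compare the increments with the choices in Lemma~\ref{lem:choices}. For an isolated or internal block of size $\ell$, the choice (1) is a pair of non-negative increments with sum $\ell$. For an internal block the choices (2) and (3) are free, and the bond step records them.

At a terminal block only one of the two columns can have a bond, and the position of the link says which. Without that bond the increments are any non-negative pair with sum $\ell$. With it, that column has at least one letter in the block, so the increments are any non-negative pair with sum $\ell-1$. In both cases the increments determine the choices.

It remains to treat the entry bonds, which we do from left to right. A column can miss a cluster only if the cluster is an isolated block. So (Y4) says that a column with an entry bond has a letter in the cluster. Just before an entry step, the walk exceeds $y_0$ by the number of boxes formed by the earlier letters. So (Y3) says that a column with an entry bond has an earlier letter.
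\end{proof}

The walks also record what is needed for Lemma~\ref{lem:breaks}. For a break $r$ of $\kappa$ or $\pi$, let $p(r)$ be the number of steps made when the last block contained in $[1,r]$ has been dealt with, including its bond step if it has one. If there is no such block, let $p(r)=0$. Put $m(r)=p(r)+1$ if step number $p(r)+1$ exists and is an entry step. Otherwise put $m(r)=p(r)$.

\begin{lemma}\label{lem:profile}
Let $C$ be either column of a $(\kappa,\pi)$-pair, and let $y$ be its walk.
\begin{enumerate}
\item If $r$ is a break of $\pi$, then $C^+(r)=y_{p(r)}$.
\item If $r$ is a break of $\kappa$, then $C^-(r)\le y_{m(r)}$, and $C^-(r)=y_{m(u)}$ for some break $u\ge r$ of $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from the top of $C$ and add the number of letters in $[1,r]$. Subtracting the number of bonds which end in $[1,r]$ gives $C^+(r)$. Subtracting instead the number which begin in $[1,r]$ gives $C^-(r)$.

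Suppose first that $r$ is a link, so that $m(r)=p(r)$. If $r$ is a break of $\pi$, then it is the last letter of a double block, hence a letter of $C$. The bonds counted in the first $p(r)$ steps are then those which end in $[1,r]$, and (1) follows. If $r$ is a break of $\kappa$, then $r+1$ is the first letter of a double block, hence a letter of $C$. The bonds counted are then those which end in $[1,r+1]$, or equivalently begin in $[1,r]$. So $C^-(r)=y_{m(r)}$.

Now suppose that $r$ is not a link. Then $[1,r]$ contains each cluster that it meets, and $y_{p(r)}=C^+(r)$. If no bond straddles $r$, then $C^-(r)=C^+(r)=y_{m(r)}$. Otherwise $C^-(r)=C^+(r)-1\le y_{m(r)}$. The straddling bond is the entry bond of a cluster $(u,v]$, where $u\ge r$ is a break of $\kappa$. Since $C$ has no letter in $(r,u]$, we get $y_{m(u)}=C^+(r)-1=C^-(r)$.
\end{proof}

\begin{example}
Let $\kappa=(2,1,1,0,0)$ and $\pi=(3,3,2,2,1)$. There is one cluster. Its blocks $\{2\}$ and $\{4\}$ are double, $\{3\}$ is internal, and $\{1\}$ and $\{5\}$ are terminal. We separate boxes by bars and take both tops to be $0$. The pair $A=12|3|4$, $B=24|5$ has walks
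$$y^A=(0,0,0,1,2,2,3,3),\qquad y^B=(0,0,0,1,1,0,1,2).$$
Exchanging the two walks gives the pair $(124|5,\ 2|3|4)$.
\end{example}

\begin{remark}
When there are no bonds, exchanging the walks is a Bender--Knuth involution. In general it is in the spirit of $K$-infusion~\cite{TY} and of the switching of genomic tableaux~\cite{PY}, though we use neither.
\end{remark}

\section{Cell transfer for set-valued tableaux}

\subsection{An interleaved Littlewood--Richardson rule}\label{sec:rule}
Let $\sigma=\lambda/\mu$ with $\lambda_1\le n$. We number its $n$ columns from right to left, allowing empty ones. Column $j$ has top $t_j=\mu'_{n+1-j}$ and bottom $b_j=\lambda'_{n+1-j}$. In this subsection we identify $\sigma$ with its {\it column vector} $(t_1,\ldots,t_n,b_1,\ldots,b_n)$.

Fix a partition $\gamma$ with at most $N$ parts. Let $i(\sigma,\tau)$ be the number of pairs $(S,T)$ of set-valued tableaux of shapes $\sigma,\tau$, with columns $S^j$ and $T^j$, such that
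\begin{equation}\label{eq:word}
w(S^1)\,w(T^1)\,w(S^2)\,w(T^2)\cdots w(S^n)\,w(T^n)
\end{equation}
is a lattice word of content $\gamma$.

A {\it chain} $\bk$ is a sequence of partitions $0=\kappa^0,\kappa^1,\ldots,\kappa^n=\gamma$ with $\kappa^j-\kappa^{j-1}\in\{0,1,2\}^N$. Section~\ref{sec:pairs}, applied to $(\kappa^{j-1},\kappa^j)$, gives a number of steps $h_j$ and functions $p_j$ and $m_j$. Let $\Y(\bk)$ be the set of integer vectors $y=(y^1,\ldots,y^n)$ such that each $y^j$ satisfies (Y1)--(Y4) and
\begin{itemize}
\item[(Y5)] $y^j_{p_j(r)}\le y^{j+1}_{m_{j+1}(r)}$ for $1\le j<n$ and every break $r$ of $\kappa^j$.
\end{itemize}
Let $\Sigma(\bk)$ be the set of vectors $s=(s^1,\ldots,s^n)$ such that each $s^j$ satisfies (S). Finally put
$$\partial y=(y^1_0,\ldots,y^n_0,\ y^1_{h_1},\ldots,y^n_{h_n}).$$
Each of (Y1)--(Y5) bounds a difference of two coordinates by constants. All increments are at least $-1$, so $\partial$ has finite fibers on $\Y(\bk)$.

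\begin{theorem}\label{thm:rule}
For all skew shapes $\sigma$ and $\tau$ we have
$$c^\gamma_{\sigma\tau}=i(\sigma,\tau)=\sum_{\bk}\#\{(y,z)\in\Y(\bk)^2\mid\partial y=\sigma,\ \partial z=\tau,\ y+z\in\Sigma(\bk)\}.$$
\end{theorem}
\begin{proof}
We begin with the second equality. Ignore the row conditions for the moment. Sort the fillings $(S,T)$ for which (\ref{eq:word}) is a lattice word of content $\gamma$ by the contents $\kappa^j$ reached after $w(T^j)$. The fillings with a given chain $\bk$ are those in which each $(S^j,T^j)$ is a $(\kappa^{j-1},\kappa^j)$-pair. By Proposition~\ref{prop:walk} they correspond to the pairs $(y,z)$ in the statement, with (Y5) omitted.

Now let $(D,C)$ be $(S^j,S^{j+1})$ or $(T^j,T^{j+1})$. The reading of $S^{j+1}$ starts at $\kappa^j$, and the reading of $T^j$ ends there. In both cases Lemmas~\ref{lem:row} and~\ref{lem:breaks} show that the row condition is equivalent to
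\begin{equation}\label{eq:atbreaks}
D^+(r)\le C^-(r)\quad\text{for every break $r$ of $\kappa^j$.}
\end{equation}
By Lemma~\ref{lem:profile}, (\ref{eq:atbreaks}) implies (Y5) for the walks of $D$ and $C$. Conversely, assume (Y5). Given a break $r$, take $u\ge r$ as in Lemma~\ref{lem:profile}(2). Then
$$D^+(r)\le D^+(u)=y^D_{p_j(u)}\le y^C_{m_{j+1}(u)}=C^-(r).$$
This proves the second equality.

The right hand side is symmetric in $\sigma$ and $\tau$, so $i(\sigma,\tau)=i(\tau,\sigma)$. Let $\sigma^\circ$ be $\sigma$ with an empty column added on the right, with top $0$. Let ${}^\circ\tau$ be $\tau$ with an empty column added on the left, whose top is the bottom of the leftmost column of $\tau$. The word (\ref{eq:word}) for these two shapes is $w(T^1)\,w(S^1)\cdots w(T^n)\,w(S^n)$. Therefore
$$i(\sigma,\tau)=i(\tau,\sigma)=i(\sigma^\circ,{}^\circ\tau).$$
After $n$ applications of this identity the word being tested is $w(T)\,w(S)$. By Theorem~\ref{thm:buch}, $i(\sigma,\tau)=c^\gamma_{\sigma\tau}$.
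\end{proof}

\begin{example}
The coefficient of $G_{421}$ in $G_{21}\,G_{21}$ is $3$. The sequences $(S^1,T^1,S^2,T^2)$ counted by the theorem are
$$(1,\ 1,\ 1|2,\ 1|23),\qquad(1,\ 12,\ 1|2,\ 1|3),\qquad(1,\ 12,\ 1|3,\ 1|2).$$
In the last one neither $w(S)$ nor $w(T)$ is a lattice word.
\end{example}

\subsection{The inequalities}
\begin{definition}
Let $a,b,\hat a,\hat b\in\Z^d$. The pair $(\hat a,\hat b)$ is a {\it balancing} of $(a,b)$ if $\hat a+\hat b=a+b$ and, for all $i$ and $j$, the number $\hat a_i-\hat a_j$ lies weakly between $a_i-a_j$ and $b_i-b_j$.
\end{definition}

The {\it row vector} of $\lambda/\mu$ is $(\mu_1,\ldots,\mu_n,\lambda_1,\ldots,\lambda_n)$, for $n$ large enough.

\begin{theorem}\label{thm:main}
Let $\sigma,\tau,\hat\sigma,\hat\tau$ be skew shapes, all written as row vectors or all written as column vectors. If $(\hat\sigma,\hat\tau)$ is a balancing of $(\sigma,\tau)$, then $G_{\hat\sigma}\,G_{\hat\tau}-G_\sigma\,G_\tau$ is $G$-positive.
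\end{theorem}
\begin{proof}
By (\ref{eq:conj}) we may use column vectors. Fix $\gamma$. For a chain $\bk$ and $s\in\Sigma(\bk)$ put
$$F_{\bk,s}(a)=\#\{y\in\Y(\bk)\mid s-y\in\Y(\bk),\ \partial y=a\}.$$
By Theorem~\ref{thm:rule}, $c^\gamma_{\sigma\tau}$ is the sum of $F_{\bk,s}(\sigma)$ over all $\bk$ and $s$ with $\partial s=\sigma+\tau$. The coefficient $c^\gamma_{\hat\sigma\hat\tau}$ is the sum of $F_{\bk,s}(\hat\sigma)$ over the same $\bk$ and $s$. Lemma~\ref{lem:balance} below gives $F_{\bk,s}(\sigma)\le F_{\bk,s}(\hat\sigma)$.
\end{proof}

\begin{corollary}\label{cor:TY}
The following differences are $G$-positive.
\begin{enumerate}
\item $G_{\sigma\vee\tau}\,G_{\sigma\wedge\tau}-G_\sigma\,G_\tau$, for skew shapes $\sigma$ and $\tau$. In particular, the conjecture of Thomas and Yong holds.
\item $G_{\lceil(\sigma+\tau)/2\rceil}\,G_{\lfloor(\sigma+\tau)/2\rfloor}-G_\sigma\,G_\tau$, for skew shapes written as row vectors or as column vectors.
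\item $G_{(\xi_1,\xi_3,\ldots)}\,G_{(\xi_2,\xi_4,\ldots)}-G_\lambda\,G_\nu$, where $\xi_1\ge\xi_2\ge\cdots$ are the parts of $\lambda$ and $\nu$ taken together.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\phi:\Z\to\Z$ has all increments in $\{0,1\}$, then $\hat\sigma_i=\tau_i+\phi(\sigma_i-\tau_i)$ defines a balancing. Take $\phi(k)=\max(k,0)$ for (1) and $\phi(k)=\lceil k/2\rceil$ for (2). Part (3) is (2) for the column vectors of straight shapes.
\end{proof}

\begin{example}
We have $G_2\,G_{11}=G_{31}+G_{211}+G_{311}$, and
$$G_{21}\,G_1-G_2\,G_{11}=G_{22}+G_{32}+G_{221}+G_{321}.$$
Only the first term is visible in cohomology.
\end{example}

\begin{theorem}\label{thm:four}
Let $f_1,f_2,f_3,f_4$ be finitely supported non-negative functions on skew shapes such that $f_1(\sigma)f_2(\tau)\le f_3(\sigma\vee\tau)f_4(\sigma\wedge\tau)$ for all $\sigma$ and $\tau$. Put $\Gamma_k=\sum_\sigma f_k(\sigma)G_\sigma$. Then $\Gamma_3\Gamma_4-\Gamma_1\Gamma_2$ is $G$-positive.
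\end{theorem}
\begin{proof}
The operations $\vee$ and $\wedge$ on shapes are the same for row vectors and for column vectors. Use column vectors with $n$ large, and extend each $f_k$ by zero to $\Z^{2n}$. The map $\partial$ commutes with $\vee$ and $\wedge$, so Lemma~\ref{lem:four} below applies to the functions $f_k\circ\partial$ on $\Y(\bk)$. Sum its conclusion over all $\bk$ and $s\in\Sigma(\bk)$, and use Theorem~\ref{thm:rule}.
\end{proof}

Equivariant and Schubert versions of cell transfer are conjectured in~\cite{GKL}. Our argument does not cover them.

\begin{question}
Does Theorem~\ref{thm:rule} have an analogue in equivariant $K$-theory?
\end{question}

\section{Labeled posets}\label{sec:poset}

\subsection{Set-valued $P$-partitions}
Let $P$ be a finite poset with an injective labeling $\theta$ by positive integers. A {\it set-valued $(P,\theta)$-partition} assigns a non-empty finite set $X_p$ of positive integers to each $p\in P$. For each cover $p\lessdot q$ we require $\max X_p\le\min X_q$, with strict inequality if $\theta(p)>\theta(q)$. Let $\tilde K_P$ be the generating function. Labeled chains give the {\it multi-fundamental} functions $\tilde L_\alpha$, where $\alpha$ is the descent composition of the labels.

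A {\it multi-extension} of $P$ is a word which uses every element of $P$, has no two equal adjacent letters, and places every copy of $p$ before every copy of $q$ whenever $p<q$. Lam and Pylyavskyy~\cite{LP3} showed that $\tilde K_P=\sum_w\tilde L_{\alpha(w)}$, where $w$ runs over the multi-extensions and $\alpha(w)$ is the descent composition of the labels of $w$.

\begin{theorem}\label{thm:poset}
Let $J\subset I$ and $J'\subset I'$ be order ideals of $(P,\theta)$. Then
$$\tilde K_{(I\cup I')\setminus(J\cup J')}\,\tilde K_{(I\cap I')\setminus(J\cap J')}-\tilde K_{I\setminus J}\,\tilde K_{I'\setminus J'}$$
is a non-negative, possibly infinite, combination of the $\tilde L_\alpha$.
\end{theorem}
\begin{proof}
Each product is the function of a disjoint union. As in~\cite{LP2}, we give the two copies of $p$ adjacent labels, $2\theta(p)-1$ and $2\theta(p)$. Project a multi-extension to $P$ and cut it into maximal runs $p_1^{k_1}\cdots p_m^{k_m}$. In a run with $k_t\ge2$ the two copies alternate. Fix the projected word, and fix the copy which begins each such run. This determines the descent composition.

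It remains to choose the sets $Z,Z'\subset[m]$ of runs which contain the first and the second copy. We need $1_Z(t)+1_{Z'}(t)=\min(k_t,2)$. The word $(p_t)_{t\in Z}$ must use exactly the elements of $I\setminus J$ and respect their order, and similarly for $Z'$.

Encode $Z$ by the sets $I_t=J\cup\{p_u\mid u\in Z,\ u\le t\}$, together with $J_t=I_t\setminus\{p_t\}$ for $t\in Z$ and $J_t=I_t$ for $t\notin Z$. These are order ideals with $I_0=J$, $I_m=I$ and
\begin{equation}\label{eq:ideals}
I_0\subset J_t\subset I_{t-1}\subset I_t\subset J_t\cup\{p_t\}\qquad(1\le t\le m).
\end{equation}
Conversely, given such ideals, put $Z=\{t\mid J_t\ne I_t\}$. For $t\notin Z$ we have $I_t=I_{t-1}$. For $t\in Z$ we have $I_t=I_{t-1}\cup\{p_t\}$, and $p_t$ is a maximal element of $I_t$ which is not in $J$. So $Z$ is a valid choice, and it is encoded by the given ideals.

The sequences of ideals satisfying (\ref{eq:ideals}), with $I_0$ and $I_m$ left free, are closed under termwise union and intersection. View them as $0,1$-vectors. The condition relating $Z$ to $Z'$ then involves only the sum of the two vectors. Apply Lemma~\ref{lem:four} to each permitted sum, taking for $f_1,\ldots,f_4$ the indicator functions of the events that $(I_0,I_m)$ equals $(J,I)$, $(J',I')$, $(J\cup J',I\cup I')$ and $(J\cap J',I\cap I')$.
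\end{proof}

\begin{remark}
Given convex subsets $Q$ and $R$, let $I$ be the ideal generated by $Q$, and let $J'$ be the complement of the filter generated by $R$. Put $J=I\setminus Q$ and $I'=J'\cup R$. The two new convex sets are then the sets $Q\vee R$ and $Q\wedge R$ of~\cite{LP2}, whose main theorem is the lowest degree part of Theorem~\ref{thm:poset}.
\end{remark}

\subsection{Maximal products of chains}
In~\cite{LP2} the pairs of compositions $\{\alpha,\beta\}$ of a given total size are ordered by $L$-positivity of the differences of the products $L_\alpha L_\beta$. It is conjectured there that the maximal pairs are those fixed by cell transfer. In particular, a pair should be maximal if the pattern of ascents and descents of the smaller composition does not occur consecutively in that of the larger. The pair $\{(2^m),(3)\}$ has this property for $m\ge2$, so the next result disproves the conjecture.

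\begin{proposition}
For $m\ge10$ the difference $L_{(2^{m-1})}\,L_{(5)}-L_{(2^m)}\,L_{(3)}$ is non-zero and $L$-positive.
\end{proposition}
\begin{proof}
To expand $L_{(2^m)}L_{(k)}$, shuffle a word with descent composition $(2^m)$ with an increasing word of $k$ larger letters. A shuffle is a sequence $(g_0,\ldots,g_{2m})$ of non-negative integers with sum $k$, where $g_j$ large letters follow the $j$th small letter. Write $U$ for an ascent and $D$ for a descent. For $0<j<2m$, gap $j$ contributes $U^{g_j}D$ if $g_j>0$. If $g_j=0$, it contributes $U$ for odd $j$ and $D$ for even $j$.

For $1\le i\le m-2$, we may therefore replace $(g_{2i-1},\ldots,g_{2i+2})=(0,0,0,0)$ by $(1,1)$ without changing the descent set. This turns a shuffle for $L_{(2^m)}L_{(3)}$ into one for $L_{(2^{m-1})}L_{(5)}$. Each non-zero gap rules out at most two values of $i$, so a shuffle of the first kind admits at least $m-8\ge2$ replacements. A shuffle of the second kind arises from at most two, since it has five large letters. Double counting within each descent set gives positivity. The two products have $\binom{2m+3}{5}$ and $\binom{2m+3}{3}$ terms, so they differ.
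\end{proof}

\section{Two counting lemmas}\label{sec:count}
We end with the two lemmas used above. Neither is new in substance. The first is a multivariate four functions theorem in the style of Christofides~\cite{Chr} and Chan and Pak~\cite{CP}. The second is the log-concavity argument of Speyer~\cite{Spe}. A {\it sublattice} of $\Z^d$ means a subset closed under $\vee$ and $\wedge$.

\begin{theorem}[\cite{AD}]\label{thm:AD}
Let $f_1,\ldots,f_4$ be finitely supported non-negative functions on a sublattice $\Y$ of $\Z^d$, such that $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$ for all $x,y\in\Y$. Then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.
\end{theorem}

For $s\in\Z^d$ put $\Y_s=\{y\in\Y\mid s-y\in\Y\}$. This is again a sublattice. The involution $y\mapsto\bar y=s-y$ preserves it and exchanges $\vee$ with $\wedge$.

\begin{lemma}\label{lem:four}
Under the hypotheses of Theorem~\ref{thm:AD}, for every $s$ we have
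$$\sum_{y\in\Y_s}f_1(y)f_2(\bar y)\le\sum_{y\in\Y_s}f_3(y)f_4(\bar y).$$
\end{lemma}
\begin{proof}
On $\Y_s$ put $g_1(y)=f_1(y)f_2(\bar y)$ and $g_3(y)=f_3(y)f_4(\bar y)$, and let $g_2(y)=g_1(\bar y)$ and $g_4(y)=g_3(\bar y)$. Multiplying the hypotheses for $(x,y)$ and $(\bar y,\bar x)$ gives $g_1(x)g_2(y)\le g_3(x\vee y)g_4(x\wedge y)$. Theorem~\ref{thm:AD} yields $(\sum g_1)^2\le(\sum g_3)^2$.
\end{proof}

\begin{lemma}\label{lem:balance}
Let $\Y\subset\Z^d$ be defined by inequalities of the form $y_i-y_j\le c$. Let $\partial y$ be a fixed list of coordinates of $y$, possibly with repetitions, and assume that $\partial$ has finite fibers on $\Y$. Put $F(a)=\#\{y\in\Y_s\mid\partial y=a\}$. If $a+b=\partial s$ and $(\hat a,\hat b)$ is a balancing of $(a,b)$, then $F(a)\le F(\hat a)$.
\end{lemma}
\begin{proof}
The involution gives $F(a)=F(b)$ and $F(\hat a)=F(\hat b)$. It is thus enough to prove
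\begin{equation}\label{eq:goal}
F(a)F(b)\le F(\hat a)F(\hat b)
\end{equation}
for every balancing, with no condition on $a+b$. We may assume that $F(a)F(b)>0$. The set $\Y_s$ is a sublattice, and it is stable under translation by $\one=(1,\ldots,1)$. Applying Theorem~\ref{thm:AD} to the indicator functions of fibers, we obtain
\begin{equation}\label{eq:super}
F(u)F(v)\le F(u\vee v)F(u\wedge v),\qquad F(u+\one)=F(u).
\end{equation}

Put $z=a-b$ and $w=\hat a-b$. By hypothesis, $z_i\ge z_j$ implies $0\le w_i-w_j\le z_i-z_j$. After adding multiples of $\one$ to $a$, $\hat a$ and $\hat b$, we may assume that $\min z=\min w=0$. Let $M=\max z$, and choose $X_0\subset[M]$ such that $w_i=|X_0\cap[z_i]|$ for all $i$. For $X\subset[M]$ define the vector $b^X$ by $b^X_i=b_i+|X\cap[z_i]|$, and put $f(X)=F(b^X)$. The subsets $\emptyset$, $[M]$, $X_0$ and $[M]\setminus X_0$ give $b$, $a$, $\hat a$ and $\hat b$.

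Let $X\subsetneq Y$ and $k=\min(Y\setminus X)$. The vector $b^Y-b^X$ is non-negative, and it is positive exactly where $z_i\ge k$. Hence
$$(b^X+\one)\wedge b^Y=b^{X\cup\{k\}},\qquad(b^X+\one)\vee b^Y=b^{Y\setminus\{k\}}+\one.$$
By (\ref{eq:super}),
\begin{equation}\label{eq:local}
f(X)f(Y)\le f(X\cup\{k\})\,f(Y\setminus\{k\}).
\end{equation}
The interval $[X,Y]$ is the union of $[X\cup\{k\},Y]$ and $[X,Y\setminus\{k\}]$. By (\ref{eq:local}) and induction on $|Y\setminus X|$, if $f$ is positive at both ends of an interval, then it is positive throughout. So $f$ is positive on all subsets of $[M]$. The cases $|Y\setminus X|=2$ of (\ref{eq:local}) now say that $\log f$ is submodular. In particular $f(\emptyset)f([M])\le f(X_0)f([M]\setminus X_0)$, which is (\ref{eq:goal}).
\end{proof}

\end{document}
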